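\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\ringO}{\mathcal{O}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Homol}{\operatorname{H}}
\newcommand{\Farrell}{\widehat{\operatorname{H}}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\Graph}{\mathcal{G}}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\Star}{\mathfrak{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Afour}{\mathcal{A}_4}
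\newcommand{\Sfour}{\mathcal{S}_4}
\newcommand{\Sthree}{\mathcal{S}_3}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublem}[theorem]{Sub-Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title[The homological torsion of PSL$_2$ over number rings]{The homological torsion of PSL$_2$ \\ over the integers of an arbitrary number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field, we express the integral homology of $\PSL$ of its ring of integers, in all degrees above the virtual cohomological dimension, by a closed formula in the conjugacy classes of finite subgroups. The formula includes the prime $2$, and holds for all arithmetic subgroups of $\PGL$. For the Bianchi groups, we show that the torsion subcomplexes also determine the torsion in degree $2$, and we count its summands of order $4$.

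For $\PSL$ over rings of $S$-integers which are reduced modulo $2$, we obtain the $2$-primary homology above the virtual cohomological dimension from class groups, unit groups and the Tate cohomology of one finite group.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field with $s_1$ real and $s_2$ complex places, let $S$ consist of these and of $s_f$ finite places, and write $\ringO$ for the ring of $S$-integers. We study the integral homology of $\PSL(\ringO) = \SL(\ringO)/\{\pm 1\}$ and of the subgroups of $\PGL(K)$ commensurable with it. These are the \emph{$S$-arithmetic groups}, called \emph{arithmetic} when $s_f = 0$. Their virtual cohomological dimension (vcd) is $2s_1+3s_2+s_f-1$, see~\cite{BorelSerre}. For $K$ imaginary quadratic and $s_f = 0$, the group $\PSL(\ringO)$ is a \emph{Bianchi group}.

After computations for individual fields in \cite{SchwermerVogtmann} and \cite{RahmFuchs}, Rahm \cite[theorem 2]{Rahm} proved that in degrees greater than $2$, the $\ell$--primary homology of a Bianchi group is determined by the homeomorphism type of a graph, its $\ell$--torsion subcomplex. In \cite{Accessing}, he turned this into formulae in the numbers of conjugacy classes of finite subgroups, which Kr\"amer had counted~\cite{Kraemer}. Rahm and Wendt \cite{RahmWendt} extended the formulae to rings of $S$-integers, for $\F_\ell$--coefficients with $\ell$ odd and under a regularity assumption at $\ell$. They explicitly leave the prime $2$ aside, because of the non-cyclic finite subgroups; see also the survey~\cite{Survey}. Particular rings have been treated at this prime, namely $\Z[1/n]$ by Naffah \cite{Naffah} and $\Z[i,\frac12]$ by Weiss~\cite{Weiss}. For the related problem for $\SL$ of the imaginary quadratic integers, see~\cite{BLR}.

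The present article treats all number fields and all primes, with integer coefficients. We begin with a sample result. For $q \geq 1$, let $\kappa(q)$ and $\tau(q)$ be the numbers of summands $\Z/2$ in the $q$-th integral homology of the Klein four-group $\D_2$ and of the tetrahedral group $\Afour$, and put $\tau(0) = 0$. So (see \cite{SchwermerVogtmann}, \cite{Rahm}),
$$ \kappa(q) = \begin{cases} (q+3)/2, & q \text{ odd}, \\ q/2, & q \text{ even}, \end{cases}
\qquad\qquad
\begin{array}{c|cccccc} j & 0&1&2&3&4&5 \\ \hline \tau(6k+j)-k & 0&0&1&1&0&2 \end{array} $$

\begin{proposition} \label{cyclotomic}
Let $\zeta$ be a primitive fifth root of unity, so that $\Gamma = \PSL(\Z[\zeta])$ has vcd~$5$. The torsion subgroup of $\Homol_5(\Gamma;\Z)$ is $\Z/4 \oplus (\Z/2)^4 \oplus \Z/3$, and for $q \geq 6$,
$$ \Homol_q(\Gamma;\Z) \cong (\Z/2)^{\tau(q)+2\tau(q-3)+\tau(q-6)} \oplus
\begin{cases}
0, & q \equiv 0 \bmod 4,\\
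\Z/3, & q \equiv 1 \bmod 4,\\
(\Z/3)^2 \oplus (\Z/5)^3, & q \equiv 2 \bmod 4,\\
\Z/3 \oplus (\Z/5)^3, & q \equiv 3 \bmod 4.
\end{cases} $$
\end{proposition}

To state the general formula, let $\Gamma$ be any subgroup of $\PGL(\C)$, discrete or not. It acts on hyperbolic three-space. An \emph{axis} is the geodesic line $a$ fixed by a non-trivial element of finite order in $\Gamma$. Let $N_a \subset \Gamma$ be its stabiliser, and $T_a \subset N_a$ the subgroup fixing both of its ends. We call $a$ \emph{reversible} if $N_a \neq T_a$.

We call $\Gamma$ \emph{admissible} if it is virtually of type FP, has finitely many conjugacy classes of finite subgroups, and all its groups $T_a$ are finitely generated. Then $T_a \cong \Z/n_a \times \Z^{r_a}$, and we call $r_a$ the \emph{rank} of $a$. A \emph{four-group} is a subgroup $V \cong \D_2$; it has three axes. Let $\rho$ be the greatest sum of the ranks of the three axes of a four-group in $\Gamma$, with $\rho = 0$ if there is no four-group.

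Write $\D_n$ for the dihedral group of order $2n$. Let $[\,\cdot\,]$ around a condition be $1$ if the condition holds and $0$ otherwise, and put
$$ \alpha_r(q) = \sum_{q+k \text{ odd}} \binom{r}{k}, \qquad\qquad \beta_r(q) = \sum_{q+k \,\equiv\, 3 \bmod 4} \binom{r}{k}, $$
$$ \gamma_r(q) = \sum_{k} \binom{r}{k} \left\lfloor \frac{q+1-k}{2} \right\rfloor + 2^r\,[q \text{ odd}] - \beta_r(q), $$
with $k$ running from $0$ to $r$. To a four-group $V$ we attach a number which depends on its normaliser:
$$ \begin{array}{c|cccc}
N_\Gamma(V) & \D_2 & \D_4 & \Afour & \Sfour \\ \hline
\omega_V(q) & 2\kappa(q) & \kappa(q) & \kappa(q)-\tau(q) & (\kappa(q)-\tau(q))/2 .
\end{array} $$

\begin{theorem} \label{main}
Let $\Gamma$ be admissible of vcd $d$. For all $q \geq \max(d,\rho,1)$,
\begin{multline} \label{formula}
\Tors \Homol_q(\Gamma;\Z) \oplus \bigoplus_V (\Z/2)^{\omega_V(q)} \\
\cong \bigoplus_{a \text{ \rm not reversible}} (\Z/n_a)^{\alpha_{r_a}(q)}
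\oplus \bigoplus_{a \text{ \rm reversible}} (\Z/n_a)^{\beta_{r_a}(q)}
\oplus \bigoplus_{\substack{a \text{ \rm reversible} \\ n_a \text{ \rm even}}} (\Z/2)^{\gamma_{r_a}(q)},
\end{multline}
where $V$ runs through the conjugacy classes of four-groups and $a$ through the orbits of axes. At the odd primes, the condition $q \geq \rho$ is not needed.

Every $S$-arithmetic group is admissible, with $\rho \leq d+1+2s_f$. In particular, for the arithmetic groups over any number field, \eqref{formula} determines $\Homol_q(\Gamma;\Z)$ in all degrees $q>d$.
\end{theorem}

Here we use that $\Homol_q(\Gamma;\Z)$ is finite for $q>d$, and that finite abelian groups can be cancelled from direct sums. When all axes have rank $1$ and $n_a \in \{2,3\}$, we recover the theorem of~\cite{Rahm}; see subsection~\ref{Bianchi section}.

The bound $q \geq \rho$ cannot be lowered, and we can describe what happens just below it. Let $\Graph$ be the graph whose vertices are the involutions and the four-groups of $\Gamma$, an involution being joined to the four-groups which contain it.

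\begin{theorem} \label{edge}
Let $\Gamma$ be admissible of vcd $d$, without elements of order $4$, and suppose that the axes of all its involutions have the same rank $r \geq 1$. Let $c$ be the number of connected components of $\Gamma \backslash \Graph$ which contain a four-group. If $q = 3r-1 \geq d$, then $\Tors \Homol_q(\Gamma;\Z)$ arises from the group prescribed by~\eqref{formula} by replacing exactly $c$ summands $\Z/2$ by $\Z/4$.
\end{theorem}

Together, the two theorems give the torsion of $\Homol_d(\PSL(\ringO);\Z)$ whenever $s_f = 0$ and $\sqrt2 \notin K$. For the Bianchi groups, this extends \cite[theorem 2]{Rahm} to degree $2$, where the extension problem was solved there for individual fields.

\begin{corollary} \label{Bianchi}
Let $\Gamma$ be a Bianchi group with $\ringO^\times = \{\pm1\}$. Suppose that its $2$--torsion subcomplex consists of $o$ circles and $c$ further components, and has altogether $v$ end points and bifurcation points. Let $c_3$ be the number of components of its $3$--torsion subcomplex. Then
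$$ \Tors \Homol_2(\Gamma;\Z) \cong (\Z/4)^{c} \oplus (\Z/2)^{o+v-c} \oplus (\Z/3)^{c_3}. $$
\end{corollary}

If $s_f>0$, there can be many degrees between $d$ and $\rho$. We reach them under one further hypothesis. For $\nu \geq 1$, define finite groups by $J_\nu(0) = \Z/2^{\nu+1}$ and, for $m \geq 1$,
$$ J_\nu(m) = J_\nu(-m) = \begin{cases} \Z/2^\nu \oplus (\Z/2)^{\tau(m-1)-1}, & 4 \mid m, \\ (\Z/2)^{\tau(m-1)}, & 4 \nmid m. \end{cases} $$

\begin{theorem} \label{tetrahedral}
Let $\Gamma$ be admissible of vcd $d$, and suppose that each of its four-groups lies in a subgroup of type $\Afour$. For all $q \geq \max(d,1)$, the $2$--primary part of $\Homol_q(\Gamma;\Z)$ is a direct sum over the orbits of axes $a$ with $n_a$ even. If $2^\nu$ is the exact power of $2$ in $n_a$ and $r = r_a$, then the summand of $a$ is
$$ \bigoplus_{k=0}^{r} J_\nu(q+1-3k)^{\binom{r}{k}} \quad \text{if $a$ is reversible}, \qquad (\Z/2^\nu)^{\alpha_r(q)} \quad \text{otherwise}. $$
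\end{theorem}

The hypothesis holds for $\PSL(\ringO)$ as soon as $\ringO/2\ringO$ is reduced, for instance if $2$ is unramified in $K$ or invertible in $\ringO$. Theorem~\ref{class numbers} then counts the axes in terms of class groups and units, which supplies the case $\ell = 2$ of \cite[theorem 1]{RahmWendt} for $\PSL$, additively and above the vcd.

For $\PSL(\ringO)$ above its vcd, one range remains in which we have no general closed formula: the $2$--primary part in degrees $d<q<\rho$, when $K$ is totally imaginary, $s_f>0$ and $\ringO/2\ringO$ is not reduced. We do not treat the $2$--primary homology of $\SL(\ringO)$.

The idea of organising the torsion along rotation axes is that of~\cite{Rahm}. We start from Brown's formula \cite[X.7]{Brown}, which we rewrite with the Steinberg module in the way of Henn \cite[proposition 4.3]{Henn}, \cite{HennGauss}; for finite groups, compare Webb~\cite{Webb}. The new steps are an interpolation argument which makes the differential split surjective, a residue computation in the highest degree where this argument fails, and a comparison with products of three-spheres.

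\subsection{Organisation of the paper}
Section~\ref{axes} describes the stabilisers of the axes, and section~\ref{stabilisers} their cohomology. In section~\ref{spectral sequence}, we study the equivariant spectral sequence of $\Graph$ and prove theorems \ref{main} and~\ref{edge}. Theorem~\ref{tetrahedral} is proved in section~\ref{stars}. Section~\ref{computations} contains the arithmetic: corollary~\ref{Bianchi}, the class number formula, proposition~\ref{cyclotomic}, and an example with torsion of order $4$ above the vcd.

\section{The rotation axes} \label{axes}

Let $\Gamma$ be admissible and let $a$ be an axis. Move its ends to $0$ and $\infty$. Then the elements of $T_a$ have the form $x \mapsto \lambda x$, and those of $N_a \setminus T_a$ the form $x \mapsto \lambda/x$. So $T_a$ embeds into $\C^\times$, its torsion subgroup is cyclic, and each element of $N_a \setminus T_a$ is an involution which inverts $T_a$. Every non-trivial finite subgroup of $T_a$ has normaliser $N_a$. If $a$ is reversible, $N_a$ is isomorphic to
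$$ N(n,r) := T \rtimes \langle \sigma \rangle = \Z^r \rtimes \D_n, \qquad T = \langle z \rangle \times \langle u_1, \ldots, u_r \rangle \cong \Z/n \times \Z^r, $$
with $(n,r) = (n_a,r_a)$; any element outside $T$ can serve as $\sigma$. For an involution $t$ with axis $a$, we also write $N_t$, $n_t$, $r_t$ for $N_a$, $n_a$, $r_a$.

By Klein's classification, an elementary abelian subgroup of $\PGL(\C)$ is cyclic or a four-group. A four-group is its own centraliser in $\PGL(\C)$, and its normaliser there is of type $\Sfour$. So $W_V := N_\Gamma(V)/V$ is a subgroup of $\operatorname{Aut}(V) \cong \Sthree$, which gives the four types of normalisers in the introduction.

\begin{lemma} \label{four-groups}
Let $n$ be even and $t = z^{n/2}$. The four-groups in $N(n,r)$ which contain $t$ are the groups $\langle t, g\sigma \rangle$ with $g \in T$. Their conjugacy classes correspond to the classes of $g$ in $T/T^2\langle t \rangle$. If $4 \nmid n$, there are $2^r$ classes and each of these four-groups is its own normaliser. If $4 \mid n$, there are $2^{r+1}$ classes and the normalisers are of type $\D_4$.
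\end{lemma}
\begin{proof}
The only involution in $T$ is $t$. Conjugation by $h \in T$ sends $g\sigma$ to $h^2g\sigma$, and $N(n,r)$ is generated by $T$ and $g\sigma$. So the normaliser of $\langle t, g\sigma \rangle$ is generated by $g\sigma$ and the $h \in T$ with $h^2 \in \langle t \rangle$, and all claims follow.
\end{proof}

\begin{lemma} \label{arithmetic}
Under any embedding $K \subset \C$, an $S$-arithmetic group is admissible, and satisfies $\rho \leq 2s_1+3s_2+3s_f = d+1+2s_f$.
\end{lemma}
\begin{proof}
An $S$-arithmetic group is virtually of type FL and has finitely many conjugacy classes of finite subgroups \cite{BorelSerre}, \cite{Serre}. Let $g \in \mathrm{GL}_2(K)$ lift a non-trivial rotation around $a$. Then $T_a$ is an $S$-arithmetic subgroup of the torus $K[g]^\times/K^\times$. By Dirichlet's unit theorem, it is finitely generated, and
\begin{equation} \label{rank}
r_a = \#\{\text{places in $S$ which split in } K[g]\} - [K[g] \cong K \times K].
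\end{equation}
Lifts $g_1, g_2$ of two generators of a four-group commute up to sign. They anticommute, because a torus of $\PGL$ contains only one involution. With $g_3 = g_1g_2$, the scalars $g_i^2$ therefore satisfy $g_3^2 = -g_1^2g_2^2$. At a real place, one of them is negative, so this place splits in at most two of the algebras $K[g_i]$. Now add up~\eqref{rank} for the three axes.
\end{proof}

\section{The cohomology of the axis stabilisers} \label{stabilisers}

\begin{lemma} \label{stabiliser cohomology}
Let $q \geq r$. Then $\Homol^{q+1}(\Z/n \times \Z^r;\Z) \cong (\Z/n)^{\alpha_r(q)}$. For $n$ even,
$$ \Homol^{q+1}(N(n,r);\Z) \cong (\Z/n)^{\beta_r(q)} \oplus (\Z/2)^{\gamma_r(q)}. $$
For $n$ odd, the part of odd order of $\Homol^{q+1}(N(n,r);\Z)$ is $(\Z/n)^{\beta_r(q)}$.
\end{lemma}

We prove this with two sub-lemmata, both of a standard nature.

\begin{sublem} \label{spheres}
Let a group act on the sphere $S^j$, $j \geq 1$, with a fixed point and with orientation character $\varepsilon$. Then the singular chain complex of $(S^j)^r$ is equivariantly quasi-isomorphic to the direct sum over $k$ of $\binom rk$ copies of $\Z$, twisted by $\varepsilon^k$ and placed in degree $jk$.
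\end{sublem}
\begin{proof}
The fixed point splits the chain complex of $S^j$ into $\Z$ and the reduced complex. The latter has homology only in degree $j$, so it is quasi-isomorphic to this homology, through complexes of free abelian groups. Take the $r$-th tensor power and apply the Eilenberg/Zilber theorem.
\end{proof}

Let $\Z(k)$ be the $\D_n$--module $\Z$ on which $z$ acts trivially and $\sigma$ acts by $(-1)^k$.

\begin{sublem} \label{dihedral}
Let $n$ be even, $m \geq 1$ and $h(m) = \lfloor m/2 \rfloor + [m \equiv k \bmod 2]$. Then
$$ \Homol^m(\D_n;\Z(k)) \cong \begin{cases} \Z/n \oplus (\Z/2)^{h(m)-1}, & m \equiv 2k \bmod 4, \\ (\Z/2)^{h(m)}, & \text{otherwise.} \end{cases} $$
For $n$ odd, the part of odd order is $\Z/n$ in the first case and zero in the second.
\end{sublem}
\begin{proof}
Use the Lyndon/Hochschild/Serre spectral sequence for the normal subgroup $\Z/n$. For $j \geq 1$, the element $\sigma$ acts on $\Homol^{2j}(\Z/n;\Z(k)) \cong \Z/n$ by $(-1)^{j+k}$. This gives the claim for $n$ odd.

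For $n$ even, there are exactly $h(m)$ non-zero $E_2$--terms of total degree $m$. They are all $\Z/2$, except that $E_2^{0,m} \cong \Z/n$ if $m \equiv 2k \bmod 4$. So the order of our group is at most the claimed one. Its $2$--rank $h'(m)$ satisfies $h'(1) = [k \text{ odd}]$ and
$$ h'(m)+h'(m+1) = \dim \Homol^m(\D_n;\F_2) = m+1, $$
by the Bockstein sequence and \cite[IV.2]{AdemMilgram}. Hence $h' = h$. Finally, the plane representation of $\D_n$ has an Euler class in $\Homol^2(\D_n;\Z(1))$, whose powers restrict to generators on $\Z/n$. So for $m \equiv 2k \bmod 4$, our group contains an element of order $n$. These three facts determine it.
\end{proof}

\begin{proof}[Proof of lemma {\rm\ref{stabiliser cohomology}}]
The first claim is the K\"unneth formula. A classifying space for $N(n,r)$ is the Borel construction of the torus $\R^r/\Z^r$, on which $z \in \D_n$ acts trivially and $\sigma$ by $-1$. By sub-lemma~\ref{spheres},
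$$ \Homol^{q+1}(N(n,r);\Z) \cong \bigoplus_{k=0}^r \Homol^{q+1-k}(\D_n;\Z(k))^{\binom rk}. $$
Insert sub-lemma~\ref{dihedral} with $m = q+1-k \geq 1$. The condition $m \equiv k \bmod 2$ says that $q$ is odd, and $m \equiv 2k \bmod 4$ says that $q+k \equiv 3 \bmod 4$.
\end{proof}

\subsection{Classes supported on a single four-group}
For a four-group $V$, the ring $\Homol^*(V;\F_2)$ is a polynomial ring in two variables. Its three non-zero linear forms are the characters $y_t$ with kernel $\langle t \rangle$, where $t$ runs through $V^\# := V \setminus \{1\}$.

\begin{lemma} \label{local classes}
Let $n$ be even, $N = N(n,r)$, $t = z^{n/2}$, and let $V \subset N$ be a four-group containing~$t$. For every $f \in \Homol^j(V;\F_2)$, there is a class $\xi \in \Homol^{j+r}(N;\F_2)$ with
$$ \xi|_V = \sum_{w \in N_N(V)/V} w(y_t^r f), $$
which restricts to zero on every four-group which contains $t$ and is not conjugate to $V$ in $N$.
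\end{lemma}
\begin{proof}
We may assume $V = \langle t, \sigma \rangle$. Let $x_0, x_1, \ldots, x_r, y \in \Homol^1(N;\F_2)$ be the characters dual to $z, u_1, \ldots, u_r, \sigma$. On $V' = \langle t, z^{e_0}u_1^{e_1} \cdots u_r^{e_r} \sigma \rangle$, we have
\begin{equation} \label{restrictions}
y|_{V'} = y_t, \qquad x_k|_{V'} = e_k y_t \quad \text{for } k \geq 1,
\end{equation}
and the second equation holds also for $k = 0$ if $4 \mid n$.
\begin{itemize}
\item Let $4 \nmid n$. Then $x_0(t) = 1$, so $f$ is the restriction of a polynomial $f(x_0,y)$. Take $\xi = f(x_0,y) \prod_{k=1}^r (y+x_k)$.
\item Let $4 \mid n$. Write $\Homol^*(V;\F_2) = \F_2[x,y_t]$. The non-trivial element $w$ of $N_N(V)/V$ fixes $y_t$ and sends $x$ to $x+y_t$. The second Stiefel/Whitney class $\theta$ of the plane representation of $N/\Z^r = \D_n$ restricts to $x(x+y_t)$. So $f = f_0(y_t,\theta)+f_1(y_t,\theta)x$ for some polynomials $f_0$, $f_1$, and $f+wf = y_tf_1(y_t,\theta)$. Take $\xi = f_1(y,\theta) \prod_{k=0}^r (y+x_k)$.
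\end{itemize}
In both cases, \eqref{restrictions} and lemma~\ref{four-groups} show that $\xi$ has the required restrictions.
\end{proof}

\section{The equivariant spectral sequence to Farrell cohomology} \label{spectral sequence}

We use Farrell cohomology $\Farrell^*$ as in \cite[chapter X]{Brown}. For a group of finite vcd, it consists of torsion groups, and the natural map $\Homol^m \to \Farrell^m$ is bijective above the vcd and surjective in the vcd. As an admissible group has finitely generated homology, the universal coefficient theorem gives
\begin{equation} \label{UCT}
\Tors \Homol_q(\Gamma;\Z) \cong \Farrell^{q+1}(\Gamma;\Z) \qquad \text{for } q \geq d.
\end{equation}
Note also that the vcd of $N_a$ is $r_a \leq d$.

\subsection{The odd primary parts} \label{odd}
Let $\ell$ be an odd prime. The elementary abelian $\ell$--subgroups of $\Gamma$ are cyclic, so by \cite[X.7.4]{Brown}, $\Farrell^*(\Gamma;\Z)_{(\ell)}$ is the product of the $\ell$--primary Farrell cohomology groups of the normalisers of the subgroups of order $\ell$, taken up to conjugacy. These normalisers are the $N_a$ with $\ell \mid n_a$. So \eqref{UCT} and lemma~\ref{stabiliser cohomology} prove the $\ell$--primary part of~\eqref{formula} for all $q \geq d$. This is the argument of~\cite{RahmWendt}, carried out with integer coefficients.

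\subsection{The differential at the prime 2}
From here to the end of section~\ref{stars}, all cohomology groups are localised at $2$. Let $\Lambda$ be $\Z$ or $\F_2$. The graph $\Graph$ realises the poset of non-trivial elementary abelian $2$--subgroups of $\Gamma$. So Brown's formula \cite[X.7]{Brown} states that
$$ \Farrell^*(\Gamma;\Lambda) \cong \Farrell^*_\Gamma(\Graph;\Lambda). $$
For a four-group $V$, let $\St$ be the permutation module $\Z[V^\#]$ modulo the sum of its three basis elements. We write $\bar t$ for the image of $t \in V^\#$ in $\St$. Summing over conjugacy classes of involutions, respectively four-groups, put
$$ P^m(\Lambda) = \bigoplus_t \Farrell^m(N_t;\Lambda), \qquad Q^m(\Lambda) = \bigoplus_V \Farrell^m(N_\Gamma(V);\St \otimes \Lambda). $$
We regard an element of $P^m(\Lambda)$ as a conjugation invariant family $(\xi_t)$, indexed by all involutions.

\begin{lemma} \label{sequence}
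There are homomorphisms $\delta^m_\Lambda : P^m(\Lambda) \to Q^m(\Lambda)$, compatible with the Bockstein homomorphism, and exact sequences
\begin{equation} \label{ses}
0 \to \coker \delta^{m-1}_\Lambda \to \Farrell^m(\Gamma;\Lambda) \to \ker \delta^m_\Lambda \to 0,
\end{equation}
in which the surjection is given by restriction.
\end{lemma}
\begin{proof}
The equivariant spectral sequence of $\Graph$ has two columns. Collect the edges at each $V$ by Shapiro's lemma. Then the spectral sequence becomes a long exact sequence
$$ \cdots \to \Farrell^m(\Gamma;\Lambda) \to P^m(\Lambda) \oplus \bigoplus_V \Farrell^m(N_\Gamma(V);\Lambda) \to \bigoplus_V \Farrell^m(N_\Gamma(V);\Lambda[V^\#]) \to \cdots $$
On the summand of $V$, the differential is induced by the diagonal $\Lambda \to \Lambda[V^\#]$. Followed by the augmentation, the diagonal is multiplication by $3$. So it induces an injection with cokernel $\Farrell^m(N_\Gamma(V);\St \otimes \Lambda)$, and we can divide out these summands and their images.
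\end{proof}

The module $\St$ is free over each subgroup of order $2$ of $\operatorname{Aut}(V)$. So for any $\Z_{(2)}[W_V]$--module $A$, the module $A \otimes \St$ is cohomologically trivial. This has two consequences. The norm map of $W_V$ sends $A \otimes \St$ onto its invariants; and restriction to $V$ is an isomorphism
$$ \Homol^m(N_\Gamma(V);\St \otimes \Lambda) \cong \left(\Homol^m(V;\Lambda) \otimes \St\right)^{W_V}. $$
Under this isomorphism, on ordinary cohomology, the component of $\delta$ at $V$ is
\begin{equation} \label{delta}
\delta(\xi)_V = \sum_{t \in V^\#} \xi_t|_V \otimes \bar t .
\end{equation}

\begin{lemma} \label{Q}
We have $Q^1(\Z) = 0$, and for $q \geq 1$, the summand of $V$ in $Q^{q+1}(\Z)$ is $(\Z/2)^{\omega_V(q)}$.
\end{lemma}
\begin{proof}
We have $\Homol^1(V;\Z) = 0$. The group $A = \Homol^{q+1}(V;\Z)$ is a vector space of dimension $\kappa(q)$ over $\F_2$, and its invariants under $\Z/3$ have dimension $\tau(q)$. As $\St$ has rank $2$ and is free over a group of order $2$, the claim follows for $|W_V| \leq 2$. Under $\Z/3$, the complement of the invariants in $A$ is a sum of copies of $\St \otimes \F_2$. Each copy contributes two dimensions to $(A \otimes \St)^{\Z/3}$, and the invariants contribute none. This gives $\kappa(q)-\tau(q)$. Finally, $\St \otimes \F_2$ is projective over $\F_2[\Sthree]$, so restricting it to $\Z/3$ and inducing it back yields two copies of it. Hence passing from $\Z/3$ to $\Sthree$ halves the dimension.
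\end{proof}

Theorem~\ref{main} rests on the following lemma.

\begin{lemma} \label{key lemma}
The map $\delta^m_{\F_2}$ is surjective for $m \geq \max(\rho-1,0)$, and $\delta^m_\Z$ is split surjective for $m \geq \max(\rho,1)$.
\end{lemma}

For its proof, let $U^m_V \subset \Homol^m(V;\F_2) \otimes \St$ be the span of the elements $y_t^{r_t} f \otimes \bar t$ of degree $m$, for $t \in V^\#$. Let $\rho_V$ be the sum of the three ranks $r_t$.

\begin{sublem} \label{image}
On ordinary cohomology with $\F_2$--coefficients, the image of $\delta$ contains the norms under $W_V$ of all elements of $U^m_V$, regarded as elements with zero components at the other classes of four-groups.
\end{sublem}
\begin{proof}
Given $t \in V^\#$ and $f$, let $\xi_t$ be the class of lemma~\ref{local classes}. Extend it by conjugation to the conjugates of $t$, and by zero to the other involutions. Then $\xi_{t'}|_{V'} = 0$ unless the pair $t' \in V'$ is conjugate to the pair $t \in V$. So $\delta(\xi)$ vanishes outside the class of $V$. At $V$, the sum~\eqref{delta} runs over the $W_V$--orbit of $t$. The stabiliser of $t$ in $W_V$ is $N_{N_t}(V)/V$, so the sum equals $\sum_{w \in W_V} w(y_t^{r_t}f \otimes \bar t\,)$.
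\end{proof}

\begin{sublem} \label{interpolation}
If $m \geq \rho_V-1$, then $U^m_V$ is all of $\Homol^m(V;\F_2) \otimes \St$. If the three ranks are equal to $r \geq 1$ and $m = 3r-2$, then $U^m_V$ has codimension $1$.
\end{sublem}
\begin{proof}
Abbreviate $H^m = \Homol^m(V;\F_2)$. By the definition of $\St$, the quotient by $U^m_V$ is the cokernel of the diagonal map
$$ H^m \to \bigoplus_{t \in V^\#} H^m/y_t^{r_t}H^{m-r_t}. $$
The forms $y_t$ are pairwise coprime, so the kernel is $\prod_t y_t^{r_t} \cdot H^{m-\rho_V}$. For $m \geq \rho_V-1$, the image therefore has dimension $\rho_V$, and the target has at most this dimension. In the second case, the map is an injection from dimension $3r-1$ into dimension $3r$.
\end{proof}

\begin{proof}[Proof of lemma {\rm\ref{key lemma}}]
The norm map of $W_V$ is surjective onto the invariants. So the two sub-lemmata show that for $m \geq \max(\rho-1,0)$, the map $\delta$ is surjective on ordinary cohomology with $\F_2$--coefficients. The ordinary cohomology of the finite groups $N_\Gamma(V)$ surjects onto their Tate cohomology in degrees $m \geq 0$, whence the first claim.

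Let $m \geq \max(\rho,1)$. By lemma~\ref{Q}, $Q^m(\Z)$ is annihilated by $2$, so the Bockstein homomorphism $\partial : Q^{m-1}(\F_2) \to Q^m(\Z)$ is surjective. By the first claim, $\delta^m_\Z$ thus maps the subgroup $\partial P^{m-1}(\F_2)$ onto $Q^m(\Z)$. This subgroup is a vector space over $\F_2$, so there is a section.
\end{proof}

\begin{proof}[Proof of theorem {\rm\ref{main}}]
Let $q \geq \max(d,\rho,1)$. By lemma~\ref{key lemma}, both $\delta_\Z^q$ and $\delta_\Z^{q+1}$ are split surjective. So \eqref{ses} gives $\Farrell^{q+1}(\Gamma;\Z) \oplus Q^{q+1}(\Z) \cong P^{q+1}(\Z)$. By \eqref{UCT} and lemmata \ref{stabiliser cohomology} and~\ref{Q}, this is the $2$--primary part of~\eqref{formula}. The odd primes have been treated in subsection~\ref{odd}, and the $S$-arithmetic groups in lemma~\ref{arithmetic}.
\end{proof}

\subsection{The summands of order four}
Let $\Gamma$ be as in theorem~\ref{edge}. Then $4 \nmid n_t$ for all involutions $t$, every $W_V$ has order $1$ or $3$, and $\rho \leq 3r$. By lemma~\ref{stabiliser cohomology}, $P^m(\Z)$ is annihilated by $2$ for $m>r$.

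\begin{lemma} \label{cokernel}
The cokernel of $\delta_\Z^{3r-1}$ is isomorphic to $(\Z/2)^c$.
\end{lemma}
\begin{proof}
Write $\Homol^*(V;\F_2) = \F_2[x,y]$. A form $f$ of degree $3r-2$ defines the rational differential
$$ \frac{f \cdot (x\,dy+y\,dx)}{(xy(x+y))^r} $$
on the projective line, which does not depend on the choice of the basis $x,y$. Let $\Res_t(f) \in \F_2$ be its residue at $y_t = 0$. If $y = y_t$, this is the coefficient of $x^{-1}y^{-1}$ in the expansion of $f/(xy(x+y))^r$ in ascending powers of $y$. For a monomial of degree $3r-2$, we thus have
\begin{equation} \label{residues}
\Res_t(x^iy_t^j) = 0 \quad \text{if } j \geq r, \qquad\qquad \Res_t(x^iy_t^j) = 1 \quad \text{if } j = r-1.
\end{equation}
The three residues of $f$ add up to zero. So $\lambda_V(f \otimes \bar t\,) := \Res_t(f)$ defines a $W_V$--invariant linear form on $\Homol^{3r-2}(V;\F_2) \otimes \St$. By \eqref{residues} and sub-lemma~\ref{interpolation}, its kernel is $U_V^{3r-2}$. Since $|W_V|$ is odd, $\lambda_V$ is non-zero on the invariants, and each invariant is its own norm. So by sub-lemma~\ref{image},
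\begin{equation} \label{common kernel}
\text{the common kernel of the $\lambda_V$ in $Q^{3r-2}(\F_2)$ lies in the image of $\delta$.}
\end{equation}
Consequently, the dual space of $\coker \delta^{3r-2}_{\F_2}$ consists of those combinations $\sum_V \mu(V)\lambda_V$ which vanish on the image of $\delta$.

We determine these combinations. Let $t$ have a reversible axis. In the notation of the proof of lemma~\ref{local classes}, the four-groups containing $t$ are represented by $V_e = \langle t, u_1^{e_1} \cdots u_r^{e_r}\sigma \rangle$ for $e \in \{0,1\}^r$. The orbits of $W_V$ on $V^\#$ have odd length. So for $\xi$ supported on the class of $t$, formula~\eqref{delta} gives
$$ \sum_V \mu(V)\,\lambda_V(\delta\xi) = \sum_{e} \mu(V_e) \Res_t(\xi_t|_{V_e}). $$
By the Leray/Hirsch theorem for $N_t \to \D_{n_t}$, the cohomology $\Homol^*(N_t;\F_2)$ is spanned by the classes $x_0^iy^j \prod_{k \in I} x_k$ with $I \subset \{1,\ldots,r\}$. In degree $3r-2 \geq r$, they also span the Farrell cohomology. By \eqref{restrictions}, such a class restricts on $V_e$ to $x_0^iy_t^{j+|I|} \prod_{k \in I} e_k$. By~\eqref{residues}, the conditions which $t$ imposes on $\mu$ are therefore
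$$ \sum_e \mu(V_e) \prod_{k \in I} e_k = 0 \qquad \text{for all $I$ with } |I|<r. $$
These are $2^r-1$ independent conditions on the function $e \mapsto \mu(V_e)$, and the constant functions satisfy them. So they say that $\mu$ has the same value at all neighbours of $t$ in $\Graph$. Hence $\coker \delta^{3r-2}_{\F_2}$ has dimension $c$.

It remains to show that the surjection $\coker \delta^{3r-2}_{\F_2} \to \coker \delta^{3r-1}_\Z$ induced by $\partial$ is injective. Suppose $\partial\phi = \delta\xi$. As $2\xi = 0$, we can write $\xi = \partial\xi'$, and then $\phi-\delta\xi'$ is the reduction of an integral class. In positive degrees, the integral cohomology of $V$ reduces to the image of $\mathrm{Sq}^1$. This is the derivation with
$$ \mathrm{Sq}^1(x^iy^j) = i\,x^{i+1}y^j+j\,x^iy^{j+1}. $$
It annihilates $xy(x+y)$, and on Laurent monomials it never produces $x^{-1}y^{-1}$. So all $\Res_t$ vanish on its image. By~\eqref{common kernel}, $\phi-\delta\xi'$ lies in the image of $\delta$, and so does $\phi$.
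\end{proof}

\begin{proof}[Proof of theorem {\rm\ref{edge}}]
By subsection~\ref{odd} and \eqref{UCT}, we only need the $2$--group $A = \Farrell^{3r}(\Gamma;\Z)$. For $m \geq 3r$, lemma~\ref{key lemma} gives $\ker \delta^m_\Z \cong (\Z/2)^{k_m}$ with $k_m = \dim P^m(\Z)-\dim Q^m(\Z)$. For $m = 3r$, this is the $2$--primary part of the group prescribed by~\eqref{formula}. By the same lemma and \eqref{ses}, we have $\Farrell^{3r+1}(\Gamma;\Z) \cong (\Z/2)^{k_{3r+1}}$ and
$$ \dim \Farrell^{3r}(\Gamma;\F_2) = \dim P^{3r}(\F_2)-\dim Q^{3r}(\F_2) = k_{3r}+k_{3r+1}. $$
The Bockstein sequence of $\Gamma$ now shows that $A/2A$ has dimension $k_{3r}$. So the kernel of the surjection $A \to \ker \delta^{3r}_\Z$ is $2A$. By \eqref{ses} and lemma~\ref{cokernel}, $2A \cong (\Z/2)^c$. Therefore $A \cong (\Z/4)^c \oplus (\Z/2)^{k_{3r}-c}$.
\end{proof}

\section{Reduction to tetrahedral stars} \label{stars}

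In this section, the coefficients are $\Z$, and we omit them.

\begin{df}
Let $n$ be even and $t = z^{n/2} \in N(n,r)$. The \emph{tetrahedral star} $\Star(n,r)$ is the following graph of groups. Its central vertex carries $N(n,r)$. There is one leaf for each conjugacy class of four-groups $V \ni t$. The edge to this leaf carries the normaliser $E$ of $V$ in $N(n,r)$. The leaf carries a group of type $\Afour$ if $4 \nmid n$ and of type $\Sfour$ if $4 \mid n$, which contains $E$ as a Sylow $2$--subgroup and $V$ as a normal subgroup. Let $B(n,r)$ be the associated graph of classifying spaces.
\end{df}

Each automorphism of $E$ which preserves $V$ extends to the leaf group; for $E \cong \D_4$, it is even inner. So $\Star(n,r)$ is well defined up to isomorphism. Theorem~\ref{tetrahedral} will follow from the next lemma. The shifts by multiples of $3$ in it have a counterpart in the exterior classes of degree $3$ which Weiss found for $\mathrm{GL}_2(\Z[i,\frac12])$, see \cite{Weiss} and~\cite{HennGauss}.

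\begin{lemma} \label{star lemma}
Let $2^\nu$ be the exact power of $2$ in $n$. For $m>\max(r,1)$,
$$ \Homol^m(B(n,r)) \cong \bigoplus_{k=0}^r J_\nu(m-3k)^{\binom rk}. $$
\end{lemma}

Let $G$ be the fundamental group of $\Star(n,0)$ and $\Tree$ its Bass/Serre tree. The group $G$ is virtually free. It is an amalgam of $D = \D_n$ with leaf groups $G_j$ along edge groups $E_j \supset V_j$, where $j = 1$ if $4 \nmid n$ and $j \in \{1,2\}$ if $4 \mid n$.

\begin{sublem} \label{rank zero}
For all $m \in \Z$, we have $\Farrell^m(G) \cong J_\nu(m)$.
\end{sublem}
\begin{proof}
The action on $\Tree$ gives sequences \eqref{ses} for $G$, with $\delta^m : \Farrell^m(D) \to \bigoplus_j \Farrell^m(G_j;\St)$. We can choose the $E_j$ inside a Sylow subgroup $\D_{2^\nu}$ of $D$. This subgroup has a normal complement, so restriction to it is an isomorphism. Hence up to isomorphism, $\delta^m$ depends only on $\nu$.

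Choose a prime $p \equiv 1+2^{\nu+1} \bmod 2^{\nu+2}$, and put $\overline G = \PSL(\F_p)$. This group has dihedral Sylow $2$--subgroups of order $2^{\nu+1}$. Its involutions are all conjugate, with centraliser $\D_{(p-1)/2}$, and its four-groups have normalisers $\Afour$ or $\Sfour$ \cite[II.8]{Huppert}. So the quotient of its graph of involutions and four-groups is $\Star(\frac{p-1}2,0)$, and the proof of lemma~\ref{sequence} gives sequences \eqref{ses} for $\overline G$ with the same maps $\delta^m$. As $\D_{(p-1)/2}$ has odd index, restriction to it is split injective. Hence all $\delta^m$ are split surjective, and $\Farrell^m(G) \cong \ker \delta^m \cong \Farrell^m(\overline G)$.

For $m \geq 2$, sub-lemma~\ref{dihedral} shows that $\Farrell^m(D)$ is a sum of $\kappa(m-1)$ cyclic groups. They have order $2$, except for one of order $2^\nu$ if $4 \mid m$. By lemma~\ref{Q}, the target of $\delta^m$ is $(\Z/2)^{\kappa(m-1)-\tau(m-1)}$. Cancelling it leaves $J_\nu(m)$. Finally, $\Farrell^1(\overline G) = 0$ and $\Farrell^0(\overline G) \cong \Z/2^{\nu+1}$, and $\Farrell^{-m}(\overline G)$ is dual to $\Farrell^m(\overline G)$ by \cite[VI.7]{Brown}.
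\end{proof}

Embed $D$ into $\SO$, and realise $G_j$ inside the normaliser of $V_j$ in $\SO$. This defines a homomorphism $G \to \SO$. Let $\SO$ act by conjugation on the sphere $S^3$ of unit quaternions, and diagonally on $M = (S^3)^r$. The fixed set of $\SO$ is $F = \{\pm1\}^r$. The fixed set $M^t$ of $t$ is a torus $(S^1)^r$, on which $z$ acts trivially and $\sigma$ by inversion.

Let $\mathcal Z \subset M \times \Tree$ be the $G$--invariant subspace whose fibre is $M^t$ over the centre of the fundamental star, and $F$ over its other points. We define the equivariant Farrell cohomology of the spaces below by taking coefficients in their singular cochain complexes, truncated above the dimension. For $G$--cell complexes, this agrees with~\cite[X.4]{Brown}.

\begin{sublem} \label{model}
For $m>\max(r,1)$, we have $\Homol^m(B(n,r)) \cong \Farrell^m_G(\mathcal Z)$.
\end{sublem}
\begin{proof}
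The Borel construction of $\mathcal Z$ is a graph of spaces over $G \backslash \Tree$. Over the centre lies the Borel construction of $M^t$ under $D$, which is a classifying space for $N(n,r)$. To it, $F \times BG_j$ is attached along $F \times BE_j$. Identify $M^t$ with $\R^r/\Z^r$. The points of $F$ lift to the points $e/2$ with $e \in \{0,1\}^r$, and the stabiliser of $e/2$ in $N(n,r)$ is the copy $\langle z, u_1^{e_1} \cdots u_r^{e_r}\sigma \rangle$ of $D$. By lemma~\ref{four-groups}, the corresponding copies of the $V_j$ represent each class of four-groups containing $t$ exactly once, and the copies of the $E_j$ are their normalisers. So the Borel construction is $B(n,r)$.

Moreover, $\mathcal Z$ is a $G$--cell complex of dimension $\max(r,1)$ with finite stabilisers. Above this dimension, its ordinary and its Farrell equivariant cohomology agree.
\end{proof}

\begin{sublem} \label{localisation}
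The restriction $\Farrell^*_G(M \times \Tree) \to \Farrell^*_G(\mathcal Z)$ is an isomorphism.
\end{sublem}
\begin{proof}
By the Mayer/Vietoris sequence of the pair $(M \times \Tree, \mathcal Z)$ over $G \backslash \Tree$, we have to show that the difference of restrictions
$$ \Phi : \Farrell^*_D(M,M^t) \oplus \bigoplus_j \Farrell^*_{G_j}(M,F) \to \bigoplus_j \Farrell^*_{E_j}(M,F) $$
is bijective. The compact smooth $\SO$--manifold $M$ is a finite $\SO$--cell complex~\cite{Illman}. The stabiliser of a point outside $F$ is a circle or trivial. So $M$ arises from $F$ by attaching products of discs with the orbits $Y = \SO$ and $Y = S^2$. By excision and the five lemma, it suffices to prove bijectivity with $(Y,Y^t,\emptyset)$ in the place of $(M,M^t,F)$.

For $Y = \SO$, all actions are free and all groups vanish. Let $Y = S^2$. A finite rotation group acts freely outside its poles. So its equivariant Tate cohomology is the sum of the Tate cohomology groups of the stabilisers of its orbits of poles, and stabilisers of odd order contribute nothing. For the pair $(S^2,(S^2)^t)$ under $D$, only the two orbits of poles on the equator contribute, each with stabiliser $\Z/2$.
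\begin{itemize}
\item Let $4 \nmid n$. The group $E_1 = \langle t, \sigma \rangle$ has three orbits of poles, belonging to $t$, $\sigma$ and $t\sigma$. The last two lie in the two different equatorial orbits of $D$. All three lie in the only orbit of $G_1 \cong \Afour$ with stabiliser of even order. All these stabilisers are $\Z/2$, and $\Phi(\xi_1,\xi_2,\eta) = (\eta,\,\eta-\xi_1,\,\eta-\xi_2)$ is bijective.
\item Let $4 \mid n$. The group $E_j \cong \D_4$ has three orbits of poles: those of $t$, with stabiliser $\Z/4$; those of the other involutions of $V_j$; and those of the involutions outside $V_j$. The last two have stabiliser $\Z/2$. The group $G_j \cong \Sfour$ has two contributing orbits. One has stabiliser $\Z/4$ and consists of the first two orbits of $E_j$. The other has stabiliser $\Z/2$ and contains the third. The second orbits of $E_1$ and $E_2$ lie in the two different equatorial orbits of $D$. So with $\xi_1,\xi_2$ the coordinates for $D$ and $\eta_j,\eta_j'$ those for $G_j$, the component of $\Phi$ at $E_j$ is
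$$ (\eta_j, \; \eta_j|_{\Z/2}-\xi_j, \; \eta_j'-\xi_{j'}) $$
for some $j' \in \{1,2\}$. This system is triangular with isomorphisms on the diagonal, hence bijective. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of lemma {\rm\ref{star lemma}}]
The tree $\Tree$ is contractible, and $G$ acts on $S^3$ preserving the orientation and fixing~$1$. So sub-lemmata \ref{model}, \ref{localisation} and~\ref{spheres} give
$$ \Homol^m(B(n,r)) \cong \Farrell^m_G(M) \cong \bigoplus_{k=0}^r \Farrell^{m-3k}(G)^{\binom rk}. $$
Now apply sub-lemma~\ref{rank zero}.
\end{proof}

\begin{proof}[Proof of theorem {\rm\ref{tetrahedral}}]
By hypothesis, $W_V$ is transitive on $V^\#$ for every four-group $V$. So each four-group is a leaf of $\Gamma \backslash \Graph$, and each component contains exactly one class of involutions $t$. By Brown's formula, $\Farrell^{q+1}(\Gamma)$ is the direct sum of the contributions of the components.

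If the axis of $t$ is not reversible, the component is a point, and lemma~\ref{stabiliser cohomology} gives its contribution. Otherwise the component, with its stabilisers, is $\Star(n_t,r_t)$. Compare its Mayer/Vietoris sequences in ordinary and in Farrell cohomology. As $q \geq \max(r_t,1)$, the comparison map in degree $q$ is surjective for the vertex groups and bijective for the edge groups, and in degree $q+1$ it is bijective for both. By the five lemma, the contribution is $\Homol^{q+1}(B(n_t,r_t))$. We conclude with lemma~\ref{star lemma} and~\eqref{UCT}.
\end{proof}

\section{Homology computations} \label{computations}

From now on, $\Gamma = \PSL(\ringO)$. If $K$ has a real place, then all finite subgroups of $\Gamma$ are cyclic and $\rho = 0$. The involutions lift to matrices of square $-1$, so by~\eqref{rank} their axes have a common rank $r$. An element of order $4$ has trace $\pm\sqrt2$. If $K$ is totally imaginary and $s_f = 0$, then either $r = s_2-1$ and $\rho \leq d$, or $r = s_2$ and $d = 3r-1$. This justifies the remark after theorem~\ref{edge}.

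\subsection{The Bianchi groups} \label{Bianchi section}
Let $K$ be imaginary quadratic, $s_f = 0$ and $\ringO^\times = \{\pm1\}$. Then $d = 2$, every axis has rank $1$ by~\eqref{rank}, and $n_a \in \{2,3\}$. By \cite{Rahm}, the edges of the reduced $\ell$--torsion subcomplex correspond to the orbits of axes with $n_a = \ell$. The axes which are not reversible give the circle components. The reversible axes with $n_a = 3$ give interval components. The reversible axes with $n_a = 2$ give edges which join classes of four-groups. Such a class is an end point if its normaliser is $\Afour$, and a bifurcation point, with three adjacent edges, if its normaliser is $\D_2$.

So all the data in \eqref{formula} can be read off from the homeomorphism types of the torsion subcomplexes. As $\rho \leq 3$, we recover \cite[theorem 2]{Rahm} for these groups.

\begin{proof}[Proof of corollary {\rm\ref{Bianchi}}]
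The components of $\Gamma \backslash \Graph$ containing a four-group are the barycentric subdivisions of the $c$ components of the reduced $2$--torsion subcomplex which are not circles. Let these have $v_1$ end points and $v_3$ bifurcation points, and hence $(v_1+3v_3)/2$ edges. We have $\alpha_1(2) = \beta_1(2) = \gamma_1(2) = 1$. The number $\omega_V(2)$ is $0$ at an end point and $2$ at a bifurcation point. So \eqref{formula} prescribes $c_3$ summands $\Z/3$ and $o+(v_1+3v_3)-2v_3 = o+v$ summands $\Z/2$. Apply theorem~\ref{edge} with $r = 1$.
\end{proof}

For $K = \Q(\sqrt{-m})$ with $m \in \{19,43,67,163\}$, both torsion subcomplexes are intervals. We obtain $\Z/4 \oplus \Z/2 \oplus \Z/3$, in agreement with \cite[proposition 1]{Rahm}.

\subsection{A class number formula}
Suppose that $\ringO/2\ringO$ is reduced; that is, every prime above $2$ outside $S$ is unramified over $\Q$. Put $R = \ringO[X]/(X^2+1)$ and $L = R \otimes_\ringO K$, with norm $\Nm : L \to K$. The ring $R$ is integrally closed in $L$: it is \'etale away from $2$, and $(X+1)^2+1$ is an Eisenstein polynomial at each prime of $\ringO$ above $2$.

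We use the oriented ideal classes of~\cite{RahmWendt}, which go back to the correspondence of Latimer and MacDuffee. Let $C$ be the group of pairs $(I,\mu)$, with $I$ an invertible fractional ideal of $R$ and $\mu \in K^\times$ a generator of $\Nm I$, modulo the pairs $(xR,\Nm x)$ with $x \in L^\times$. It is finite, by the exact sequence
$$ 1 \to \ringO^\times/\Nm R^\times \to C \to \ker(\Nm : \Pic R \to \Pic \ringO) \to 1. $$
Let $b$ be the number of square roots in $C$ of the class of $(R,-1)$. Let $\nu \geq 1$ be maximal with $2\cos(\pi/2^\nu) \in K$. Note that $r$ is the rank of the group $R^1$ of units of norm $1$.

\begin{theorem} \label{class numbers}
If $\ringO/2\ringO$ is reduced, then for all $q \geq d$, the $2$--primary part of $\Homol_q(\PSL(\ringO);\Z)$ is isomorphic to
$$ (\Z/2^\nu)^{\alpha_r(q)(|C|-b)/2} \oplus \bigoplus_{k=0}^r J_\nu(q+1-3k)^{b\binom rk}. $$
\end{theorem}
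\begin{proof}
We first check the hypothesis of theorem~\ref{tetrahedral}. A four-group lifts to a quaternion group $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf{ij}\}$ in $\SL(\ringO)$. Modulo a prime above $2$, this $2$--group is unipotent upper triangular in some basis, so $(1+\mathbf i)(1+\mathbf j)$ vanishes modulo that prime. As $\ringO/2\ringO$ is reduced, $\frac12(1+\mathbf i)(1+\mathbf j)$ has entries in $\ringO$. This matrix has determinant $1$, and together with $\mathbf i$ and $\mathbf j$ it generates a binary tetrahedral group.

Next we count the axes. A matrix $g \in \SL(\ringO)$ of order $4$ makes $\ringO^2$ an $R$--module. As $R$ is integrally closed, this module is isomorphic to an invertible fractional ideal $I$. We have $\bigwedge^2_\ringO I = \Nm(I) \cdot (1 \wedge X)$, so the exterior product of the standard basis is $\mu \cdot (1 \wedge X)$ for a generator $\mu$ of $\Nm I$. Conversely, given $(I,\mu)$, the $\ringO$--module $I$ is free by Steinitz's theorem, and its bases with exterior product $\mu \cdot (1 \wedge X)$ form one orbit under $\SL(\ringO)$. So the conjugacy classes of matrices of order $4$ correspond bijectively to the elements of $C$.

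Replacing $g$ by $g^{-1} = -g$ amounts to applying the automorphism $X \mapsto -X$, which sends $(I,\mu)$ to $(\bar I,-\mu)$. The product of these two pairs is $(\mu R,-\mu^2)$, and its class is that of $(R,-1)$. So exactly $b$ conjugacy classes are closed under inversion. The axis of $\pm g$ is reversible precisely when $g$ is conjugate to $g^{-1}$. Hence the involutions have $b$ orbits of reversible axes, and $(|C|-b)/2$ further orbits of axes.

Finally, the centraliser of $g$ in $\SL(\ringO)$ is $R^1$, so $T_a \cong R^1/\{\pm1\}$. Let $k \geq 1$ and $\vartheta = \pi/2^k$. An element of order $2^{k+1}$ in $R^1$ has a trace which generates $\Q(\cos\vartheta)$. Conversely, if $\cos\vartheta \in K$, then $\sin\vartheta = \cos((2^{k-1}-1)\vartheta) \in K$, and $\cos\vartheta+X\sin\vartheta$ is an element of $R^1$ of order $2^{k+1}$. So $2^\nu$ is the exact power of $2$ in $n_a$, and theorem~\ref{tetrahedral} gives the claim.
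\end{proof}

\begin{observation}
Let $\ringO = \Z[i,\frac16]$. Then $R \cong \ringO \times \ringO$, so $C$ is trivial and $b = 1$. Further, $\nu = 1$, $r = 2$, $d = 4$ and $\rho = 6$. The $2$--primary part of $\Homol_5(\PSL(\ringO);\Z)$ is
$$ J_1(6) \oplus J_1(3)^2 \oplus J_1(0) \cong (\Z/2)^4 \oplus \Z/4. $$
So torsion of order $4$ occurs above the vcd, although the group has no element of order $4$. By~\cite{Rahm}, this does not happen for the Bianchi groups. It also shows that the condition $q \geq \rho$ in theorem~\ref{main} is needed even for $q>d$.
\end{observation}

\subsection{The fifth roots of unity}

\begin{proof}[Proof of proposition {\rm\ref{cyclotomic}}]
The maximal real subfield of $K = \Q(\zeta)$ is $\Q(\sqrt5)$. Considering traces, we see that the only prime powers which occur as orders of non-trivial elements of $\Gamma$ are $2$, $3$ and $5$.

For $\ell = 2$, the ring $R$ is $\Z[\zeta_{20}]$. For $\ell = 3$, we use $R = \ringO[X]/(X^2+X+1) = \Z[\zeta_{15}]$ instead; as above, its group $C$ parametrises the conjugacy classes of matrices of order $3$. Both rings, like $\ringO$, are principal ideal domains \cite[theorem 11.1]{Washington}. In both cases, exactly one prime of $K$ ramifies in $L$, because $2$ and $3$ are inert in $K$. The first Galois cohomology group of $R^\times$ is the group of invariant principal ideals of $L$ modulo the principal ideals of $K$, so it has order $2$. The Herbrand quotient of $R^\times$ is $\frac12$, since $K$ has no real place. Hence $\Nm R^\times = \ringO^\times$, and $C$ is trivial. So for $\ell = 2$ and for $\ell = 3$, there is one orbit of axes. It is reversible, and has rank $2$ by~\eqref{rank}. Theorem~\ref{class numbers} gives the $2$--primary part $J_1(q+1) \oplus J_1(q-2)^2 \oplus J_1(q-5)$, and theorem~\ref{main} gives the $3$--primary part $(\Z/3)^{\beta_2(q)}$.

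A subgroup of order $5$ corresponds to a pair $g^{\pm1} \in \SL(\ringO)$ of trace $\zeta+\zeta^{-1}$. As $\ringO$ is principal, $g$ is conjugate to a matrix $\left(\begin{smallmatrix} \zeta & x \\ 0 & \zeta^{-1} \end{smallmatrix}\right)$. Two such matrices can only be conjugated into one another by an upper triangular one. So the conjugacy class is given by $x \in \ringO/(\zeta-\zeta^{-1}) = \F_5$ up to squares of units. The unit $1+\zeta$ generates $\F_5^\times$, which leaves the three classes $x = 0$, $\pm1$, $\pm2$. Their reductions are three different conjugacy classes of $\SL(\F_5)$, each closed under inversion. So $g$ is always conjugate to $g^{-1}$, and there are three orbits of axes. They are reversible, and have rank $1$ by~\eqref{rank}. The $5$--primary part is therefore $(\Z/5)^{3\beta_1(q)}$.

For $q \equiv 0,1,2,3 \bmod 4$, the values of $\beta_2(q)$ are $0,1,2,1$ and those of $\beta_1(q)$ are $0,0,1,1$. This gives the stated groups.
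\end{proof}

\begin{thebibliography}{99}

\bibitem{AdemMilgram} A. Adem and R. J. Milgram, \emph{Cohomology of finite groups}, 2nd ed., Grundlehren Math. Wiss. 309, Springer, 2004.

\bibitem{BLR} E. Berkove, G. S. Lakeland and A. D. Rahm, \emph{The mod $2$ cohomology rings of congruence subgroups in the Bianchi groups}, with an appendix by Bui Anh Tuan and S. Sch\"onnenbeck, arXiv:1707.06078.

\bibitem{BorelSerre} A. Borel and J.-P. Serre, \emph{Cohomologie d'immeubles et de groupes $S$-arithm\'etiques}, Topology 15 (1976), 211--232.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem{Henn} H.-W. Henn, \emph{Centralizers of elementary abelian $p$-subgroups, the Borel construction of the singular locus and applications to the cohomology of discrete groups}, Topology 36 (1997), 271--286.

\bibitem{HennGauss} H.-W. Henn, \emph{On the mod-$2$ cohomology of $SL_3(\Z[\frac12,i])$}, arXiv:1702.05032.

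\bibitem{Huppert} B. Huppert, \emph{Endliche Gruppen I}, Grundlehren Math. Wiss. 134, Springer, 1967.

\bibitem{Illman} S. Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. 262 (1983), 487--501.

\bibitem{Kraemer} N. Kr\"amer, \emph{Die Konjugationsklassenanzahlen der endlichen Untergruppen in der Norm-Eins-Gruppe von Maximalordnungen in Quaternionenalgebren}, Diplomarbeit, Universit\"at Bonn, 1980.

\bibitem{Naffah} N. Naffah, \emph{On the integral Farrell cohomology ring of $PSL_2(\Z[1/n])$}, Diss. ETH No. 11675, Z\"urich, 1996.

\bibitem{Rahm} A. D. Rahm, \emph{The homological torsion of $PSL_2$ of the imaginary quadratic integers}, Trans. Amer. Math. Soc. 365 (2013), 1603--1635; arXiv:1108.4608.

\bibitem{Accessing} A. D. Rahm, \emph{Accessing the cohomology of discrete groups above their virtual cohomological dimension}, J. Algebra 404 (2014), 152--175; arXiv:1112.4262.

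\bibitem{Survey} A. D. Rahm, \emph{An introduction to torsion subcomplex reduction}, arXiv:2101.06947.

\bibitem{RahmFuchs} A. D. Rahm and M. Fuchs, \emph{The integral homology of $PSL_2$ of imaginary quadratic integers with non-trivial class group}, J. Pure Appl. Algebra 215 (2011), 1443--1472.

\bibitem{RahmWendt} A. D. Rahm and M. Wendt, \emph{On Farrell--Tate cohomology of $SL_2$ over $S$-integers}, J. Algebra 512 (2018), 427--464; arXiv:1411.3542.

\bibitem{SchwermerVogtmann} J. Schwermer and K. Vogtmann, \emph{The integral homology of $SL_2$ and $PSL_2$ of Euclidean imaginary quadratic integers}, Comment. Math. Helv. 58 (1983), 573--598.

\bibitem{Serre} J.-P. Serre, \emph{Arithmetic groups}, in: Homological group theory, London Math. Soc. Lecture Note Ser. 36, Cambridge University Press, 1979.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate Texts in Mathematics 83, Springer, 1997.

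\bibitem{Webb} P. J. Webb, \emph{A local method in group cohomology}, Comment. Math. Helv. 62 (1987), 135--167.

\bibitem{Weiss} N. Weiss, \emph{Cohomologie de $GL_2(\Z[i,\frac12])$ \`a coefficients dans $\F_2$}, doctoral thesis, Strasbourg, 2007.

\end{thebibliography}

\end{document}
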